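\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\demph}[1]{\textsl{#1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[The Littlewood-Richardson Homotopy via Two-Step Flags]
{Correctness of the Littlewood-Richardson Homotopy Algorithm via Two-Step Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

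\begin{abstract}
Leykin, Mart\'in del Campo, Sottile, Vakil, and Verschelde showed that their
Littlewood-Richardson homotopy algorithm finds all solutions to a general instance of any
Schubert problem on a Grassmannian. We give a short proof which does not assume the
geometric Littlewood-Richardson rule. Lifting each degeneration to a variety of two-step
flags reduces that rule to counting inversions in a word with three letters.
\end{abstract}

\maketitle

A Schubert problem asks for the $k$-planes in $\C^n$ that meet several given flags in
prescribed dimensions. Huber, Sottile, and Sturmfels~\cite{HSS} computed these planes for
special Schubert conditions by running a geometric proof of Pieri's rule~\cite{So}
backwards. Following a first study in~\cite{SVV}, Leykin, Mart\'in del Campo, Sottile,
Vakil, and Verschelde~\cite{LMSVV} treated arbitrary conditions. Their main theorem is
that the resulting \demph{Littlewood-Richardson homotopy algorithm} finds every solution
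when the flags are general.

Their proof has two parts. The first is Vakil's geometric Littlewood-Richardson
rule~\cite{Va}, which identifies the components in each of a sequence of degenerations.
This is quoted, and it is the reason that no solution is missed. The second is a
verification, region by region on a checkerboard, that certain matrices give coordinates
for the degenerations.

Vakil proved his rule through a study of divisors on Bott-Samelson varieties.
Knutson~\cite{Kn1,Kn2} reproved and extended it using the theory of positroid
varieties~\cite{KLS}. Coskun~\cite{Co} (see also~\cite{CV}) obtained a rule from a
different sequence of degenerations, and Liu~\cite{Liu} gave a combinatorial proof that
Coskun's rule computes the Littlewood-Richardson numbers.

We prove the theorem of~\cite{LMSVV}, for the same algorithm, from three classical facts:
the irreducibility and dimension of an intersection of two opposite Schubert varieties,
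the covers in the Bruhat order, and Kleiman's transversality theorem. With the $k$-plane
$H$ we carry along a single subspace $K\subset H$. The position of this pair is a word in
the letters $0,1,2$, and a dimension count shows that in a degeneration either the word is
unchanged or one factor $12\dotsb20$ becomes $02\dotsb21$. These are Vakil's stay and swap.
We need this only as a statement about sets, since multiplicity one is replaced by the
convergence of solutions to linear equations. The coordinates are verified by writing down
their inverse.

The checkerboard game, its degenerations, and the dimensions of its varieties are due to
Vakil. The algorithm, its coordinates, and the column operations that we invert are
from~\cite{LMSVV}. Bounding a limit by counting the dimensions of auxiliary subspaces is a
method of~\cite{Va,Co}, Bruhat covers (of affine permutations) appear in~\cite{Kn2}, and
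varieties of this kind are studied as projections from flag varieties in~\cite{BC,KLS}.
Our contribution is the observation that one auxiliary subspace suffices, and the short
argument that follows from it.

Section~\ref{S:SP} states the theorem and the three classical facts.
Section~\ref{S:rule} describes the game and finds the limits of its degenerations.
Section~\ref{S:LRH} presents the algorithm and proves that it is correct.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schubert Problems and Homotopies}\label{S:SP}

Fix integers $0<k<n$ and let $\Gr(k,n)$ be the Grassmannian of $k$-planes in $\C^n$.

\subsection{Schubert problems}

An ordered basis of $\C^n$, or an invertible matrix, gives a flag $F$ in which $F_i$ is
spanned by the first $i$ vectors. The \demph{$F$-pivot} of a vector $v\neq0$ is the least
$i$ with $v\in F_i$. The vectors in a $k$-plane $H$ have exactly $k$ different pivots. If
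a basis of $H$ has distinct pivots, then those of its members with pivot at most $i$ span
$H\cap F_i$.

A \demph{bracket} $\alpha$ is a sequence $1\leq\alpha_1<\dotsb<\alpha_k\leq n$. The planes
with $F$-pivots $\alpha$ form a \demph{Schubert cell}, whose closure is
\[
  X_\alpha F\ =\ \{H\mid \dim H\cap F_{\alpha_i}\geq i\ \text{ for }i=1,\dotsc,k\}\,.
\]
Its dimension is $|\alpha|=\sum_i(\alpha_i-i)$, and we write $\|\alpha\|$ for its
codimension. Brackets $\beta^1,\dotsc,\beta^s$ whose codimensions sum to $k(n-k)$ form a
\demph{Schubert problem}. Its solutions for the flags $E^1,\dotsc,E^s$ are the points of
\begin{equation}\label{Eq:instance}
  X_{\beta^1}E^1\cap\dotsb\cap X_{\beta^s}E^s\,.
\end{equation}
For a problem $(\alpha,\beta)$ with two brackets and opposite flags $F,M$, there is no
solution unless $\alpha=\beta^\vee:=(n{+}1{-}\beta_k,\dotsc,n{+}1{-}\beta_1)$, and then the
only one is
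\begin{equation}\label{Eq:point}
  \textstyle\bigoplus_{i}\ F_{\alpha_i}\cap M_{n+1-\alpha_i}\,.
\end{equation}
We therefore assume that $s\geq3$. The following is~\cite[Theorem~1.1]{LMSVV}, together
with the optimality of the algorithm.

\begin{theorem}\label{Th:main}
Let $(\beta^1,\dotsc,\beta^s)$ be any Schubert problem. For all $(E^1,\dotsc,E^s)$ in a
dense Zariski open set, the Littlewood-Richardson homotopy algorithm
(Algorithm~\ref{A:LRH}) returns every point of~\eqref{Eq:instance}, each exactly once.
\end{theorem}

The algorithm makes random choices, which we draw from absolutely continuous
distributions, and the conclusion holds with probability one. As in~\cite{LMSVV}, the
theorem concerns the exact solution paths and not rounding errors. It is proved in
Subsection~\ref{SS:algorithm}.

\subsection{Three classical facts}

Fix a flag $M$. The \demph{word} $w=w_1\dotsb w_n$ of a two-step flag $K\subset H$ has
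$w_j=0$ if $j$ is an $M$-pivot of $K$, has $w_j=1$ if $j$ is an $M$-pivot of $H$ but not of
$K$, and has $w_j=2$ otherwise. Put $\inv(w):=\#\{l<j\mid w_l>w_j\}$. Exchanging letters
$w_p>w_q$ with $p<q$ lowers $\inv(w)$. It does so by exactly one if and only if no letter
between positions $p$ and $q$ lies in the closed interval $[w_q,w_p]$. Call such an
exchange a \demph{cover}.

\begin{itemize}
\item[(R)] (Richardson~\cite{Ri}; see~\cite[\S1.3]{Br}.) For opposite flags $F$ and $M$,
  the intersection $X_\alpha F\cap X_\beta M$ is nonempty if and only if
  $\alpha_i+\beta_{k+1-i}>n$ for all $i$. It is then irreducible of dimension
  $|\alpha|+|\beta|-k(n-k)$.\smallskip
\item[(B)] (Bruhat order; \cite[\S10.5]{Fu} and~\cite[Theorem~2.5.5]{BB}.) The word of a
  limit of two-step flags with word $w$ is obtained from $w$ by a sequence of covers,
  possibly empty.\smallskip
\item[(K)] (Kleiman~\cite{Kl}.) Let $Y\subset\Gr(k,n)$ be an irreducible subvariety of
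  dimension $\|\beta^\ell\|+\dotsb+\|\beta^s\|$ with a smooth dense open subset
  $Y^\circ$. For $(F^\ell,\dotsc,F^s)$ in a dense Zariski open set, each point of
  $Y\cap X_{\beta^\ell}F^\ell\cap\dotsb\cap X_{\beta^s}F^s$ lies in $Y^\circ$ and in all
  the Schubert cells, and these manifolds meet transversally there.
\end{itemize}

\subsection{Equations and homotopies}\label{SS:equations}

Write $p_\gamma$ for the maximal minor in rows $\gamma$ of an $n\times k$ matrix. As
in~\cite{LMSVV}, the condition that the column span of a matrix $h$ of rank $k$ lies in
$X_\alpha F$ is imposed by the equations
\begin{equation}\label{Eq:equations}
  p_\gamma(F^{-1}h)\ =\ 0\qquad\text{whenever }\gamma_i>\alpha_i\text{ for some }i\,.
\end{equation}
In the affine chart $p_\alpha\neq0$ the Schubert cell is a coordinate subspace, and the
coordinates vanishing on it are among the ratios $\pm p_\gamma/p_\alpha$ for these
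$\gamma$. Thus the differentials of~\eqref{Eq:equations} cut out the tangent spaces of the
cell.

A \demph{homotopy} is a system $\calH(h;t)=0$ depending on a parameter $t$. A solution is
\demph{nonsingular} if $\partial\calH/\partial h$ is injective there. Near a nonsingular
solution there is at most one solution for each $t$, by the implicit function theorem for
a square subsystem. Hence a path of nonsingular solutions over an interval is determined by
any one of its points. Numerical continuation follows such a path from $t=0$ to $t=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Geometric Littlewood-Richardson Rule}\label{S:rule}

We recall Vakil's varieties and his game in a form suited to two-step flags, and then
prove the part of his rule that the algorithm needs.

\subsection{Checkerboard varieties}

The square $(j,c)$ of an $n\times n$ board lies in row $j$ from the top and column $c$
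from the left. A \demph{stage} is a pair $(d,r)$ with $1\leq d\leq n$ and $n-d<r\leq n$.
It determines $n$ black checkers. The \demph{top rows} $j\leq n-d$ have checkers at
$(j,n{+}1{-}j)$. There is a checker at $(r,d)$. The remaining rows have checkers in
columns $1,\dotsc,d-1$, running from northwest to southeast.

Let $\bfm_1,\dotsc,\bfm_n$ be a basis of $\C^n$, with flag $M$ and coordinate functions
$x_1,\dotsc,x_n$. The stage gives a second flag $F$, where $F_c$ is spanned by those
$\bfm_j$ for which the black checker of row $j$ is in the first $c$ columns. Thus
\[
  F_c=\langle\bfm_j\mid j>n-c\rangle\ \text{ for }c\geq d\,,
  \qquad\text{and}\qquad F_{d-1}=F_d\cap\{x_r=0\}\,.
\]

\begin{definition}
Put $k$ red checkers in distinct rows and columns. We name each by its row $j$ and write
$c_j$ for its column. It is \demph{settled} if $c_j<d$ and \demph{free} otherwise. These
checkers form a \demph{placement} $P$ if every settled checker shares its square with a
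black checker, and the free checkers run from southwest to northeast and satisfy
$j+c_j>n$. A placement is a \demph{checkerboard} if column $d$ has no red checker above
row $r$. The \demph{word} $w$ of $P$ has $w_j=0$, $1$, or $2$ according as row $j$ has a
settled, a free, or no red checker.
\end{definition}

At a given stage, a placement is determined by its word and the set $\Gamma$ of columns of
its free checkers. For each red checker $j$, set
\[
  V_j:=M_j\cap F_{c_j}\,,\qquad
  L_j:=\{v\in V_j\mid x_j(v)=1\text{ and }x_l(v)=0\text{ for all settled }l\neq j\}\,.
\]
If $j$ is settled then $V_j=M_j\cap F_{d-1}$, and if $j$ is free then
$V_j=\langle\bfm_l\mid n-c_j<l\leq j\rangle$.

The \demph{Stiefel coordinates} of $P$ are the affine space $\calY_P:=\prod_jL_j$. Written
in the basis $\bfm$, these are the matrices of~\cite[Definition~2.2]{LMSVV}. A point
$h=(h_j)\in\calY_P$ spans a $k$-plane $H=\phi(h)$, and its settled members span a subspace
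$K$. The pair $K\subset H$ has the same word as $P$. Let $Z_P$ be the closure of the set of
these pairs, and let $Y_P$ be its image in $\Gr(k,n)$, which is the closure of
$\phi(\calY_P)$. For a checkerboard, $Y_P$ is its \demph{checkerboard variety}.

When $l<j$ and $l$ is settled, we have $V_l\subset V_j$. Column operations therefore carry
a general point of $\prod_jV_j$ into $\calY_P$, and so
\begin{equation}\label{Eq:span}
  Y_P\ \text{ is the closure of the set of $k$-planes spanned by vectors }v_j\in V_j\,.
\end{equation}

Let $\zeta_r(w)$ be the number of zeros of $w$ in positions after $r$.

\begin{lemma}\label{L:chart}
Let $P$ be a placement at stage $(d,r)$ with word $w$ and free columns $\Gamma$.
\begin{enumerate}
\item[(a)] $\dim\calY_P=\inv(w)-\zeta_r(w)-e$, where $e$ depends only on $d$ and $\Gamma$.
\item[(b)] If $P$ is a checkerboard and $h\in\calY_P$ is general, then the $F$-pivots of
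  $\phi(h)$ are the $c_j$, and $\phi(h)\cap L_j=\{h_j\}$ for all $j$. In particular,
  $\phi\colon\calY_P\to Y_P$ is birational.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The unconstrained coordinates on $L_j$ are the $x_l$ with $l<j$ and $w_l\neq0$, with
these exceptions. If $j$ is settled we omit the $n-d$ top rows, and also row $r$ when
$j>r$. If $j$ is free we omit the first $n-c_j$ rows. Summing over $j$ gives the formula,
with $e=(k-|\Gamma|)(n-d)+\sum_{c\in\Gamma}(n-c)-\binom{|\Gamma|}{2}$.

(b) In a checkerboard, the black checker of column $c_j$ lies in a row $l\leq j$, and
either $l=j$ or $x_l$ is unconstrained on $L_j$. So a general $h_j$ has $F$-pivot $c_j$ and
$M$-pivot $j$. Then $\phi(h)\cap V_j$ is spanned by the $h_l$ with $l\leq j$ and
$c_l\leq c_j$, that is, by $h_j$ and the settled $h_l$ with $l<j$. The functions $x_j$ and
$x_l$ read off the coefficients of a combination of these vectors, so only $h_j$ lies in
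$L_j$.
\end{proof}

At stage $(1,n)$ the flags are opposite and all red checkers are free. If
$X_\alpha F\cap X_\beta M$ is nonempty, then by (R) the squares $(\beta_{k+1-i},\alpha_i)$
form a checkerboard $P$, the \demph{root} for $(\alpha,\beta)$. Its variety lies in this
intersection and has dimension $\sum_j(j+c_j-n-1)=|\alpha|+|\beta|-k(n-k)$. By (R) again,
\begin{equation}\label{Eq:root}
  Y_P\ =\ X_\alpha F\cap X_\beta M\,.
\end{equation}
At stage $(n,n)$ we have $M=F$. A checkerboard there is a \demph{leaf}. Its red checkers
lie on the diagonal, and $Y_P=X_\gamma F$, where $\gamma$ lists their rows.

The description~\eqref{Eq:root} extends to every stage. Given a set
$\Gamma\subset\{d,\dotsc,n\}$ of $k-b$ columns, let $\Omega_\Gamma$ be the set of pairs
$K\subset H$ of dimensions $b$ and $k$ such that
\[
  K\subset F_{d-1}\qquad\text{and}\qquad
  \dim H\cap F_c\ \geq\ b+\#\{c'\in\Gamma\mid c'\leq c\}\quad\text{for }c\in\Gamma\,.
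\]
This closed set does not involve $M$, and it contains $Z_P$ whenever $P$ has free columns
$\Gamma$.

\begin{lemma}\label{L:cover}
At any stage $(d,r)$, a pair in $\Omega_\Gamma$ with word $u$ lies in $Z_Q$ for a placement
$Q$ with word $u$ and free columns $\Gamma$.
\end{lemma}

\begin{proof}
As $K\subset F_{d-1}$, the rows $j$ with $u_j=0$ have their black checkers left of column
$d$. Put settled checkers on them. The reduced echelon basis of $K$ consists of vectors
$h_j\in L_j$.

The space $N:=\langle\bfm_j\mid u_j\neq0\rangle$ is a complement to $K$. Hence
$H\cap F_c=K\oplus(H\cap N\cap F_c)$ for $c\geq d$, and $N\cap F_c$ is spanned by the last
$c-b$ basis vectors of $N$. Thus $H\cap N$ lies in two Schubert varieties for the opposite
coordinate flags of $N$. One is given by $\Gamma$, and the other by the $M$-pivots of
$H\cap N$, which are the rows $j$ with $u_j=1$. Match these rows in increasing order with
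the columns $c_j\in\Gamma$ in decreasing order. By (R) in $N$ we have $\bfm_j\in F_{c_j}$,
that is, $j+c_j>n$, so we obtain a placement $Q$. By~\eqref{Eq:root} in $N$, the space
$H\cap N$ is a limit of spans of vectors $h_j\in N\cap V_j$ with $x_j(h_j)=1$. These are
the vectors in $L_j$, so $(K,H)\in Z_Q$.
\end{proof}

\subsection{Moves of the checkers}

For $r<n$, a move passes from stage $(d,r)$ to stage $(d,r{+}1)$. With $i:=r+d-n$, the
black checkers at $(r,d)$ and $(r{+}1,i)$ exchange rows. A checkerboard $P$ has a
\demph{child} for each of the following cases that applies. Red checkers that are not
mentioned do not move.

\begin{itemize}
\item[I.] Row $r$ has no red checker. A red checker at $(r{+}1,i)$, if there is one, moves
  to $(r,i)$.
\item[II.] (\demph{Stay}.) There is a red checker at $(r,c)$. Either $c>d$ and row $r+1$
  has no settled checker, in which case nothing moves, or $c=d$ and there is no red checker
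  below row $r$, in which case this checker moves to $(r,i)$.
\item[III.] (\demph{Swap}.) There is a red checker at $(r,c)$, and the next red checker
  below it, in row $R$, is settled. They move to $(r,i)$ and $(R,c)$.
\end{itemize}

Each move keeps the free checkers in order and leaves $(r,d)$ empty, so the children are
checkerboards. For $d<n$, the stages $(d,n)$ and $(d{+}1,n{-}d)$ have the same black
checkers. A checkerboard for the first is one for the second, with the same spaces $L_j$,
because a red checker in column $d$ must be in row $n$. With this identification,
$\binom n2$ moves lead from the root for $(\alpha,\beta)$ to leaves. This is the
\demph{checkerboard game} for $(\alpha,\beta)$.

\begin{remark}
These are Vakil's moves, grouped into the Cases I--III of~\cite[\S3.2]{LMSVV}. In Table~1
of that paper, Case~I is the last column, Case~II consists of $(2,0)$, $(2,1)$, and the stay
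in $(1,1)$, and Case~III is the rest. To compare them, note that a free checker below row
$r$ lies in one of the columns $d,\dotsc,c-1$. So there is none if $c=d$, and one that lies
above the first settled checker below row $r$ is what is called there a blocker.
\hfill$\diamond$
\end{remark}

\begin{example}
Here is a checkerboard at stage $(3,2)$ from the problem of four lines, with its stay and
swap children and their words. We write $\bullet$ for black, $\circ$ for red, and $\odot$
for both.
\[
\begin{array}{ccccc}
 \begin{array}{|c|c|c|c|}\hline
   &&&\bullet\\\hline &&\bullet&\circ\\\hline \bullet&&&\\\hline &\odot&&\\\hline
 \end{array}
 &\quad\longrightarrow\quad&
 \begin{array}{|c|c|c|c|}\hline
   &&&\bullet\\\hline \bullet&&&\circ\\\hline &&\bullet&\\\hline &\odot&&\\\hline
 \end{array}
 &\quad\text{and}\quad&
 \begin{array}{|c|c|c|c|}\hline
   &&&\bullet\\\hline \odot&&&\\\hline &&\bullet&\\\hline &\bullet&&\circ\\\hline
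 \end{array}\\
 \rule{0pt}{15pt}2120&&2120&&2021
\end{array}
\]
Here $e=1$, and the three dimensions are $4-1-1$, $4-1-1$, and $3-0-1$.\hfill$\diamond$
\end{example}

\subsection{Limits of checkerboard varieties}\label{SS:limits}

Let $P$ be a checkerboard at stage $(d,r)$ with $r<n$. From now on $\bfm$, $x_j$, $M$, and
$F$ refer to the stage $(d,r{+}1)$ of its children. For $t\neq0$, define a basis $\bfm(t)$
by
\begin{equation}\label{Eq:basis}
  \bfm_r(t)=\bfm_r-t\bfm_{r+1}\,,\qquad \bfm_{r+1}(t)=\bfm_r\,,\qquad
  \bfm_j(t)=\bfm_j\ \text{ otherwise}.
\end{equation}
Let $g_t$ be the linear map that sends $\bfm_r$ to $\bfm_r-t\bfm_{r+1}$ and fixes the other
$\bfm_j$. It preserves $M_j$ for $j\neq r$ and $F_c$ for $c\geq d$, and its inverse is
$g_{-t}$. At stage $(d,r)$, the two flags of the basis $\bfm(t)$ are $g_tM$ and the same
flag $F$. Write $Y_P(t)$ and $Z_P(t)$ for the varieties of $P$ in this basis.

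\begin{theorem}[Vakil]\label{Th:limit}
Every child $C$ of $P$ has $\dim\calY_C=\dim\calY_P$. If $H_\nu\in Y_P(t_\nu)$ with
$t_\nu\to0$ and $H_\nu\to H$, then $H\in Y_C$ for some child $C$.
\end{theorem}

\begin{proof}
In Case~I, $P$ and its child have the same spaces $V_j$, so $Y_P(t)=Y_C$
by~\eqref{Eq:span}. Suppose then that there is a red checker at $(r,c)$. It is free, so the
word $w$ of $P$ has $w_r=1$. Let $\Gamma$ be the set of free columns of $P$ and put
$\delta:=\dim\calY_P$.

A placement $Q$ at stage $(d,r{+}1)$ with word $u$ has $u_{r+1}\neq0$, so that
$\zeta_{r+1}(u)=\zeta_r(u)$. If its free columns are $\Gamma$, then Lemma~\ref{L:chart}(a)
gives
\begin{equation}\label{Eq:count}
  \dim\calY_Q-\delta\ =\ \bigl(\zeta_r(w)-\zeta_r(u)\bigr)-\bigl(\inv(w)-\inv(u)\bigr)\,.
\end{equation}

The closure over $\C$ of the family of the $Z_P(t)$ is irreducible of dimension
$\delta+1$, so every component of its fiber $\calZ_0$ at $t=0$ has dimension $\delta$. By
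compactness, $H$ is the image of a point of $\calZ_0$. The fiber $\calZ_0$ lies in
$\Omega_\Gamma$, as every $Z_P(t)$ does. Applying $g_{-t}$, which tends to the identity, we
see that its points are limits of pairs with word $w$ for the flag $M$. By (B) and
Lemma~\ref{L:cover}, each component of $\calZ_0$ therefore lies in some $Z_Q$, where $Q$
has free columns $\Gamma$ and its word $u$ arises from $w$ by covers. For this $Q$ the
difference~\eqref{Eq:count} is nonnegative.

A cover lowers $\inv$ by one and lowers $\zeta_r$ by at most one. So each of these covers
must carry a $0$ from a position $q>r$ to a position $p\leq r$. For the first cover, the
letter $w_r=1$ cannot lie between $p$ and $q$. Thus $p=r$ and the letters in between are
all $2$, so the cover is
\[
  1\,2\dotsb2\,0\ \longmapsto\ 0\,2\dotsb2\,1\,.
\]
Position $r$ now holds a $0$, which rules out a second such cover. Hence either $Q$ is the
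swap child, or $u=w$.

Suppose that $u=w$. If $c>d$, then $Q$ is the stay child. If $c=d$, then $Q$ has
$V_r=M_r\cap F_d=M_r\cap F_{d-1}$, just as if its checker in row $r$ were at $(r,i)$. When
there is no red checker below row $r$, this shows that $\calY_Q=\calY_C$ for the stay child
$C$. Otherwise the next red checker $R$ is settled. The swap child $C$ then has the same
spaces $V_j$ as $Q$, except that $M_R\cap F_{d-1}$ is enlarged to $M_R\cap F_d$, and
$Y_Q\subset Y_C$ by~\eqref{Eq:span}. This proves the second statement. The first follows
because~\eqref{Eq:count} vanishes both for the swap and for $u=w$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Littlewood-Richardson Homotopy}\label{S:LRH}

The algorithm reverses the moves, carrying solutions from children to parents. We treat
the coordinates for one move, then the homotopy for one move, and then the whole algorithm.

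\subsection{Stiefel coordinates along a move}

Keep the notation of Subsection~\ref{SS:limits}, and let $C$ be a stay or swap child of
$P$. For a vector $v$, let $v^{\tp}:=\sum_{l\leq n-d}x_l(v)\bfm_l$, so that
$v-v^{\tp}\in F_d$. For $h\in\calY_C$ and $t\in\C$, define
\begin{equation}\label{Eq:family}
\begin{aligned}
  \text{stay:}&\qquad h_j(t):=g_th_j\quad\text{for $j$ free in $P$,}\\
  \text{swap:}&\qquad h_r(t):=y\,g_th_r-t\,h_R^{\tp}\,,\quad\text{where }y:=x_{r+1}(h_R)\,,
\end{aligned}
\end{equation}
and $h_j(t):=h_j$ for all other $j$. These are the columns of the matrices in Cases~II
and~III of~\cite[\S3.2]{LMSVV}.

In a swap, $y$ is either $1$ or an unconstrained coordinate, and we restrict to the open
set where $y\neq0$. In both cases $h_j(t)$ then has pivot $j$ for the flag $g_tM$, so these
vectors span a $k$-plane $\Phi_t(h)$. Note that $\Phi_0=\phi$. We regard $\calY_P$ as a
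fixed space of matrices, and write $\phi_t\colon\calY_P\to Y_P(t)$ for the column span in
the basis $\bfm(t)$.

\begin{lemma}\label{L:inverse}
There are a dense open set $\calY'\subset\calY_P$ and maps
$\Psi_t\colon\calY'\to\calY_C$, regular on $\calY'\times\{t\neq0\}$, such that
$\Phi_t\circ\Psi_t=\phi_t$. For every $t\neq0$, $\Phi_t$ is a birational map from $\calY_C$
to $Y_P(t)$.
\end{lemma}

\begin{proof}
Let $h'_j$ be the vectors given by a point of $\calY_P$ in the basis $\bfm(t)$. We
construct $h\in\calY_C$ from them. Recall that the two bases have the same coordinate
functions outside rows $r$ and $r+1$.

For a stay, put $h_j:=g_{-t}h'_j$ if $j$ is free in $P$ and $h_j:=h'_j$ otherwise, and then
divide $h_{r+1}$, if there is one, by $t$. Neither $r$ nor $r+1$ is settled in $P$, so
$h_j\in L_j$. Each $h_j(t)$ is a nonzero multiple of $h'_j$.

For a swap, put $v:=h'_r\in g_tM_r\cap F_c$ and $f:=h'_R\in M_R\cap F_{d-1}$. Then
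\[
  x_r(v)=1\,,\qquad x_{r+1}(v)=-t\,,\qquad x_{r+1}(f)=0\,,\qquad f^{\tp}=0\,.
\]
The number $z:=x_r(f)$ is the coefficient of $\bfm_{r+1}(t)$ in $f$. It is $1$ if
$R=r+1$ and is an unconstrained coordinate on $\calY_P$ otherwise. Where $z\neq0$, set
\[
  h_r:=g_{-t}(v-v^{\tp})\,,\qquad h_R:=\mu(f-zv)\,,\qquad
  h_j:=h'_j-\frac{x_r(h'_j)}{z}\,f\quad(j\neq r,R)\,,
\]
with $\mu=1/t$ if $R=r+1$ and $\mu=1$ otherwise. These lie in the spaces $V_j$ of $C$.
Indeed, $h_r\in M_r\cap F_d=V_r$ and $h_R\in M_R\cap F_c=V_R$, while $h_j=h'_j$ for $j<r$
and $f\in V_j$ for $j>R$. By construction $x_j(h_j)=1$ for all $j$, and $x_r(h_j)=0$ for
$j\neq r$. The zeros in the other settled rows are inherited from $h'$. Thus
$h\in\calY_C$. Finally, $y=\mu zt\neq0$ and $t\,h_R^{\tp}=-y\,v^{\tp}$, so $h_r(t)=yv$.
Hence the $h_j(t)$ and the $h'_j$ have the same span.

As $\phi_t$ is birational, $\Psi_t$ is generically injective. It is then birational, since
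$\dim\calY_C=\dim\calY_P$, and so is $\Phi_t=\phi_t\circ\Psi_t^{-1}$.
\end{proof}

The next lemma takes the place of a calculation of multiplicities.

\begin{lemma}\label{L:converge}
Let $h$ and $h^\nu$ lie in the domain of $\Phi_t$, and suppose that
$\phi(h)\cap L_j=\{h_j\}$ for all $j$. If $t_\nu\to0$ and
$\Phi_{t_\nu}(h^\nu)\to\phi(h)$, then $h^\nu\to h$.
\end{lemma}

\begin{proof}
Suppose that planes $G_\nu$ tend to $\phi(h)$ and that the distance from $v_\nu\in L_j$ to
$G_\nu$ tends to zero. We claim that $v_\nu\to h_j$. If the $v_\nu$ were unbounded, then
after scaling to unit length they would accumulate at a nonzero vector $a\in\phi(h)$
parallel to $L_j$, and $h_j+a$ would be a second point of $\phi(h)\cap L_j$. So they are
bounded, and their only accumulation point is $h_j$.

The planes $H_\nu:=\Phi_{t_\nu}(h^\nu)$ and $g_{-t_\nu}H_\nu$ both tend to $\phi(h)$.
By~\eqref{Eq:family} one of them contains $h^\nu_j$, and so $h^\nu_j\to h_j$, unless $j=r$
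in a swap. In that case $g_{-t_\nu}H_\nu$ contains
$h^\nu_r-(t_\nu/y^\nu)(h^\nu_R)^{\tp}$. The second term tends to zero, as
$h_R^\nu\to h_R$ and $y^\nu\to y\neq0$. The claim applies again.
\end{proof}

\subsection{The homotopy for a move}

Let $X:=X_{\beta^\ell}F^\ell\cap\dotsb\cap X_{\beta^s}F^s$, where the codimensions of the
brackets sum to $\dim\calY_P$. Put $S(P):=Y_P(1)\cap X$, and $S(C):=Y_C\cap X$ for each
child $C$ of $P$.

\begin{algo}[Checkerboard homotopy~\cite{LMSVV}]\label{A:move}\

\noindent\textbf{Input:} A child $C$ of $P$ and $h\in\calY_C$ with $\phi(h)\in S(C)$.

\noindent\textbf{Output:} A point of $S(P)$, in the coordinates $\calY_P$.
\begin{enumerate}
\item In Case~I, put $H:=\phi(h)$ and go to Step~4.
\item Form the homotopy $\calH$ by evaluating the equations~\eqref{Eq:equations} for $X$
  on the vectors~\eqref{Eq:family}.
\item Continue the solution $h$ at $t=0$ to a solution $h^*$ at $t=1$, and put
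  $H:=\Phi_1(h^*)$.
\item Express $H$ in the basis $\bfm(1)$ and reduce it by column operations to a matrix in
  $\calY_P$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{Th:move}
For $(F^\ell,\dotsc,F^s)$ outside a set of measure zero, the paths in
Algorithm~\ref{A:move} exist and are nonsingular on $[0,1]$, and the algorithm gives a
bijection $\bigsqcup_CS(C)\to S(P)$.
\end{theorem}

\begin{proof}
For $P$ and each child, choose a dense open subset $O_P$ or $O_C$ of the Stiefel
coordinates that embeds as an open subset of the checkerboard variety and on which
Lemma~\ref{L:chart}(b) holds. Shrink them so that the maps $\Psi_t$ and $\Phi_t$ are
defined on them. We require the conclusion of (K) for each $\phi(O_C)\subset Y_C$, and for
$\phi_t(O_P)\subset Y_P(t)$ at every $t\in(0,1]$. For each $t$ this excludes a set of flags
of real codimension at least two. These sets form a semialgebraic family with one real
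parameter, so their union has measure zero.

All solutions now have unique coordinates in $O_P$ or $O_C$. This settles Case~I, where
$Y_P(1)=Y_C$. Assume that we are not in that case. If there are two children, then the sets
$S(C)$ are disjoint, as $i$ is an $F$-pivot of the solutions for the swap and not of those
for the stay.

By transversality and the compactness of $\Gr(k,n)$, the sets $Y_P(t)\cap X$ form a finite
covering space of $(0,1]$. This is a union of disjoint \demph{strands} $H(t)$, one ending
at each point of $S(P)$. For any child $C$, a strand lifts to the path
$\Psi_t(\phi_t^{-1}H(t))$ of solutions to $\calH$. These solutions are nonsingular. Indeed,
$d\Phi_t\circ d\Psi_t=d\phi_t$ and $\dim\calY_C=\dim\calY_P$, so $d\Phi_t$ is an isomorphism
onto the tangent space of $Y_P(t)$, and this meets the tangent space of $X$ only in $0$.

Let $h\in O_C$ be a start solution. The transverse intersection of $\Phi_0=\phi$ with the
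Schubert cells at $h$ persists for small $t$. This gives a short path $\eta_h(t)$ of
nonsingular solutions, containing all solutions near $(h,0)$. By Lemma~\ref{L:inverse},
$\Phi_t(\eta_h(t))$ lies in $Y_P(t)\cap X$ for $t>0$. So every point of $S(C)$ is the limit
of a strand as $t\to0$.

Conversely, let $H(t)$ be a strand, and choose $t_\nu\to0$ so that $H(t_\nu)$ converges. By
Theorem~\ref{Th:limit} the limit lies in some $S(C)$, so it is $\phi(h)$ for a start
solution $h\in O_C$. By Lemma~\ref{L:converge}, the lift of the strand to $\calY_C$ tends
to $h$ along the sequence $t_\nu$. It therefore meets $\eta_h$, and so it is the
continuation of $\eta_h$ to all of $[0,1]$.

Thus each strand has a limit in $\bigsqcup_CS(C)$ and is determined by that limit, and
every point occurs as a limit. The algorithm sends the limit to $H(1)$.
\end{proof}

\begin{remark}
Taking for $X$ a single Schubert variety, Theorem~\ref{Th:move} and the
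duality~\eqref{Eq:point} give $[Y_P]=\sum_C[Y_C]$ in cohomology. So the multiplicities in
Vakil's rule over $\C$ are a consequence of the argument. We do not recover his results
over other fields, or the $K$-theoretic results of~\cite{Kn1,Kn2}.\hfill$\diamond$
\end{remark}

\subsection{The full algorithm}\label{SS:algorithm}

Use the standard basis at stage $(n,n)$, and define the bases at earlier stages
by~\eqref{Eq:basis} with $t=1$. Then $F$ is the standard flag throughout. Let $J$ be the
matrix of the basis at stage $(1,n)$, whose flag is opposite to $F$. (Starting from a
suitable upper triangular basis instead makes $J$ the anti-diagonal matrix
of~\cite[\S3.3]{LMSVV}. The proof is the same for either choice.)

The \demph{checkerboard tournament} of $(\beta^1,\dotsc,\beta^s)$ has $s-2$ levels.
Level~$1$ is the game for $(\beta^1,\beta^2)$. For $3\leq\ell<s$, each leaf $\gamma$ at
level $\ell-2$ is joined to the root of the game for $(\gamma,\beta^\ell)$ at level
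$\ell-1$, provided that $X_\gamma F\cap X_{\beta^\ell}J$ is nonempty. Equal checkerboards
in a level are identified. Nodes that do not lead to the leaf $(\beta^s)^\vee$ in the last
level are discarded.

\begin{algo}[Littlewood-Richardson homotopy~\cite{LMSVV}]\label{A:LRH}\

\noindent\textbf{Input:} A Schubert problem $(\beta^1,\dotsc,\beta^s)$ and invertible
matrices $E^1,\dotsc,E^s$.

\noindent\textbf{Output:} The points of~\eqref{Eq:instance}.
\begin{enumerate}
\item Build the tournament and choose random complex upper unitriangular matrices
  $A_3,\dotsc,A_s$. At level $\ell-2$, use the flags $F^q:=A_\ell\dotsb A_qJ$ for
  $q=\ell,\dotsc,s$.
\item At the last leaf, record the point~\eqref{Eq:point} of
  $X_{(\beta^s)^\vee}F\cap X_{\beta^s}A_sJ$.
\item Work towards the first root. Within a game, obtain the list at a node by applying
  Algorithm~\ref{A:move} to the lists of its children. Obtain the list at a leaf of level
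  $\ell-2$ by applying $A_\ell$ to the list at the root joined to it.
\item Apply $E^1$ to the list at the first root. Follow these points along a parameter
  homotopy~\cite{MS} from the flags $(E^1,E^1J,E^1F^3,\dotsc,E^1F^s)$ to
  $(E^1,\dotsc,E^s)$.
\end{enumerate}
\end{algo}

In Step~4 we take, as usual, a random circular arc in the complex line through the two
tuples of matrices.

\begin{proof}[Proof of correctness, and of Theorem~\ref{Th:main}]
Consider the tournament before any node is discarded. By (R) and Theorem~\ref{Th:limit},
the checkerboard varieties at level $\ell-2$ have dimension
$\|\beta^\ell\|+\dotsb+\|\beta^s\|$. The map
$(A_\ell,\dotsc,A_s)\mapsto(F^\ell,\dotsc,F^s)$ is an isomorphism onto the open set of
tuples of flags opposite to $F$. So with probability one Theorem~\ref{Th:move} applies to
all of the finitely many moves.

We claim that the list at each node $P$ is $S(P)$, without repetition. For the leaves of
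the last level this is~\eqref{Eq:point}. Theorem~\ref{Th:move} passes the claim from
children to parents. At a leaf $\gamma$ of an earlier level $\ell-2$, the matrix $A_\ell$
fixes the flag $F$, so
\[
  S(P)\ =\ A_\ell\bigl(X_\gamma F\cap X_{\beta^\ell}J\cap
     X_{\beta^{\ell+1}}A_{\ell+1}J\cap\dotsb\cap X_{\beta^s}A_{\ell+1}\dotsb A_sJ\bigr)\,.
\]
By~\eqref{Eq:root}, the set in parentheses is the solution set at the root joined to $P$,
and it is empty if there is no such root. The claim follows by induction, which also shows
that the discarded nodes have no solutions. At the first root we thus have all solutions
for the flags $(F,J,F^3,\dotsc,F^s)$.

Let $U\subset GL_n(\C)^s$ consist of the tuples for which every point
of~\eqref{Eq:instance} is a transverse intersection of the Schubert cells. It is Zariski
open as $\Gr(k,n)$ is projective, it is nonempty by (K), and over it the solutions form a
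finite covering space. It is also stable under simultaneous translation of the flags. Since
a general pair of flags is a translate of $(F,J)$, the start of the homotopy in Step~4 lies
in $U$ with probability one.

Suppose that $(E^1,\dotsc,E^s)\in U$. The complex line in Step~4 has only finitely many
points outside $U$, and a random arc avoids them. Along the arc the solutions are
nonsingular and remain in the Schubert cell of $X_{\beta^1}E^1$, where they may be followed
in echelon coordinates. Continuation is therefore a bijection onto the points
of~\eqref{Eq:instance}.
\end{proof}

\end{document}
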